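\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[margin=1.29in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Embedding calculus for surfaces via multiple disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Krannich and Kupers' theorem that embedding calculus
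converges when the target has dimension at most two. It rests on the observation
that in these dimensions the cube of embedding spaces obtained by detaching three
or more handles of positive index is homotopy cartesian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $M$ and $N$ be smooth manifolds, and fix an embedding of $\partial M$ into
$\partial N$. The embedding calculus of Goodwillie and Weiss \cite{Wei99,GW99}
studies the space $\Emb_\partial(M,N)$ of embeddings that extend it by means of a map
\begin{equation}\label{equ:comparison}
\Emb_\partial(M,N)\lra T_\infty\Emb_\partial(M,N),
\end{equation}
whose target is assembled from embeddings of a boundary collar and finitely many
discs. It is said to \emph{converge} if \eqref{equ:comparison} is a weak
equivalence. By work of Goodwillie, Klein, and Weiss, this happens in handle
codimension at least three. Their argument has two parts: a multiple disjunction
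theorem, which says that certain cubes of embedding spaces are highly cartesian
\cite{GK15}, and an induction over handles \cite[Section~2]{GW99}.

\subsection{Convergence in low dimensions}
Krannich and Kupers found that no codimension hypothesis is needed if the target
has dimension at most two \cite[Theorem~A]{KK24}. This note gives a short proof of
their result, including its extension to triads (see Theorem~\ref{thm:triads}).

\begin{atheorem}[Krannich--Kupers]\label{athm:main}
If $M$ and $N$ are compact and $\dim(N)\le2$, then \eqref{equ:comparison} is a weak
equivalence for every embedding $\partial M\hookrightarrow\partial N$.
\end{atheorem}

The original proof cuts $M$ and $N$ into simpler pieces on both sides of
\eqref{equ:comparison}. This requires an extension of the isotopy extension theorem
for $T_\infty\Emb$ of Knudsen and Kupers \cite{KnK24}, as well as lemmas on the
behaviour of $T_\infty\Emb$ under thickenings, covering maps, added collars, and
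disjoint unions. These are then applied in eleven cases, according to the dimensions
and the topological type of $M$. The proof below uses none of these tools, and
treats all $M$ by a single induction.

\subsection{Multiple disjunction in low dimensions}
We show instead that the strategy from high codimension applies, because multiple
disjunction holds in low dimensions in the strongest form. Given disjoint handles
$H_1,\ldots,H_r$ in $M$ and a subset $S\subset\ul{r}\coloneqq\{1,\ldots,r\}$, let
$M_S$ be the result of detaching the handles indexed by $S$. Embeddings are left
free on the boundary that this creates (see Section~\ref{sec:generalities} for the
definitions).

\begin{atheorem}\label{athm:disjunction}
Let $M$ and $N$ be compact triads with $\dim(M)\le\dim(N)\le2$, and let
$H_1,\ldots,H_r$ be disjoint handles of positive index in $M$. If $r\ge3$, then for
every boundary condition the cube
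\[\ul{r}\supset S\longmapsto\Emb_{\partial_0}(M_S,N)\]
is homotopy cartesian.
\end{atheorem}

This statement involves no embedding calculus. It comes down to a familiar fact: an
arc in a surface that can be moved off each of several disjoint arcs can be moved
off all of them at once.

\begin{remark}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The deduction of Theorem~\ref{athm:main} from Theorem~\ref{athm:disjunction}
is the induction of \cite[Theorem~2.3]{GW99}, run with infinitely many parallel
cocores so that no connectivity estimates are needed. The passage from cubes of
restriction maps to embeddings in a complement follows \cite[Corollary~1.4]{GW99}.
\item The results on surfaces that we quote are the classical ones in
Theorem~\ref{thm:classical}. The theorems of Gramain and Feustel also enter the
treatment of arcs in \cite[Section~3]{KK24}, as does the removal of bigons, which is
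used there to move an arc off a single cocore. No result of \cite{KK24} is used here.
\item Theorem~\ref{athm:disjunction} fails for $r=2$. For two $1$-handles in
$M=[0,1]$ and $N=D^2$, the initial space of the square is contractible and the
homotopy pullback of the other three is $\Omega S^1$.
\end{enumerate}
\end{remark}

\section{Generalities on embeddings, handles, and embedding calculus}
\label{sec:generalities}
This section fixes notation and recalls standard material. Manifolds are smooth,
and need not be connected or orientable. We put $m=\dim(M)$ and $n=\dim(N)$.

\subsection{Spaces of embeddings}\label{sec:embeddings}
We use the setting of \cite[Section~2.1]{KK24}. A \emph{triad} is a manifold $M$
whose boundary is the union of two codimension zero submanifolds $\partial_0M$ and
$\partial_1M$, possibly empty, that meet in corners along their common boundary. A
\emph{boundary condition} is an embedding
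$\partial_0M\hookrightarrow\partial_0N$. The space $\Emb_{\partial_0}(M,N)$, with
the $C^\infty$-topology, consists of the embeddings that are given near
$\partial_0M$, in collar coordinates, by the product of the boundary condition with
the identity. We write $\Emb_\partial(M,N)$ if $\partial_1M=\varnothing$. Two basic
facts of differential topology will be used (see \cite{Cer61,Pal60}).

\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{collars}\emph{Collars and tubular neighbourhoods} are unique up to a
contractible space of choices. As a result, the weak homotopy type of an embedding
space is not affected by rounding corners, by adding or removing collars along
$\partial_1M$ or $\partial_1N$, or by prescribing jets instead of germs along
$\partial_0M$. After adding a collar to $\partial_1N$, the boundary condition avoids
the corners of $N$. Pushing inwards, we then may and will assume that embeddings
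into $N$ send the complement of $\partial_0M$ to $\intr(N)$.
\item\label{extension}\emph{Isotopy extension:} for compact triads $M'\subset M$
with $\partial_0M'=\partial_0M$, the restriction map
$\Emb_{\partial_0}(M,N)\to\Emb_{\partial_0}(M',N)$ is a Serre fibration.
\end{enumerate}

\subsection{Handles and cubes}\label{sec:handles}
A \emph{handle of index $q$} in a triad $M$ is a submanifold
$H\cong D^q\times D^{m-q}$ of $M\setminus\partial_0M$ with
$H\cap\partial M=D^q\times\partial D^{m-q}$. Its \emph{core} is $D^q\times\{0\}$.
Its \emph{attaching region} is $\partial D^q\times D^{m-q}$, which is nonempty if
$q>0$. Given disjoint handles $H_i$ and a finite set $S$ of indices, we write $M_S$
for the closure of $M\setminus\bigcup_{i\in S}H_i$, a triad with
$\partial_0M_S=\partial_0M$.

An \emph{$r$-cube} $X$ is a functor from the poset of subsets of $\ul{r}$ to spaces.
It is \emph{homotopy cartesian} if
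$X(\varnothing)\to\holim_{S\ne\varnothing}X(S)$ is a weak equivalence. This can be
tested on fibres \cite[Proposition~1.18]{Goo92}: $X$ is homotopy cartesian if for
every $e\in X(\{r\})$ the same is true of the $(r-1)$-cube
\begin{equation}\label{equ:fibres}
\ul{r-1}\supset S\longmapsto\mathrm{hofib}_e\big(X(S)\to X(S\cup\{r\})\big),
\end{equation}
where the homotopy fibres are taken over the images of $e$.

\subsection{Embedding calculus}
As in \cite{KK24}, we work with the model of Boavida de Brito and Weiss
\cite{BW13}. Put $K=\partial_0M$. Let $\Disc_K$ be the topologically enriched
category whose objects are the triads
\[U_k\coloneqq K\times[0,1)\sqcup\ul{k}\times\mathbb{R}^m\quad(k\ge0),
\qquad\partial_0U_k=K\times\{0\},\]
and whose morphisms are embeddings relative to $K$. The triads $M$ and $N$ give
presheaves $E_M=\Emb_{\partial_0}(-,M)$ and $E_N=\Emb_{\partial_0}(-,N)$ on
$\Disc_K$, and one defines
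\[T_\infty\Emb_{\partial_0}(M,N)\coloneqq\Map^h(E_M,E_N),\]
the mapping space derived with respect to objectwise weak equivalences. Composition
of embeddings gives the map
\begin{equation}\label{equ:triad-comparison}
\Emb_{\partial_0}(M,N)\lra T_\infty\Emb_{\partial_0}(M,N),
\end{equation}
which is natural for inclusions of $m$-dimensional subtriads of $M$ containing
$\partial_0M$. We need only two of its properties, both well known.

\begin{lemma}\label{lem:discs}
If $M=K\times[0,1]\sqcup\ul{k}\times D^m$, then \eqref{equ:triad-comparison} is a
weak equivalence.
\end{lemma}

\begin{proof}
By Section~\ref{sec:embeddings}~\ref{collars}, the inclusion $U_k\subset M$ of the
open collar and the open discs induces weak equivalences $E_{U_k}\to E_M$ and
$\Emb_{\partial_0}(M,N)\to\Emb_{\partial_0}(U_k,N)$. For $U_k$ in place of $M$, the
claim is the Yoneda lemma.
\end{proof}

The second property is an instance of descent; the argument is that of
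\cite[Theorem~5.1]{BW13}. Let $\mathcal{P}$ be the poset of nonempty finite subsets
of $\{1,2,\ldots\}$.

\begin{lemma}\label{lem:descent}
For an infinite sequence $H_1,H_2,\ldots$ of disjoint handles in $M$, the map
\[T_\infty\Emb_{\partial_0}(M,N)\lra
\holim_{S\in\mathcal{P}}T_\infty\Emb_{\partial_0}(M_S,N)\]
is a weak equivalence.
\end{lemma}

\begin{proof}
Since $\Map^h(-,E_N)$ turns homotopy colimits into homotopy limits, it suffices to
show that $\hocolim_{S}E_{M_S}\to E_M$ is a weak equivalence at each $U_k$. Let
$\Fr_k(M)$ be the space of ordered $k$-tuples of distinct points in $\intr(M)$, each
with a basis of its tangent space. Taking derivatives at the centres of the discs
gives a weak equivalence $E_M(U_k)\to\Fr_k(M)$, and compatibly so for each $M_S$.
The open subsets $\Fr_k(M_{\{i\}})$ cover $\Fr_k(M)$, because $k$ points meet at
most $k$ of the handles, and their finite intersections are the spaces
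$\Fr_k(M_S)$. For any open cover of a space, the map to it from the homotopy colimit
of the finite intersections is a weak equivalence \cite[Proposition~3.2]{DI04}.
\end{proof}

\section{Convergence in low dimensions}
We now assume Theorem~\ref{athm:disjunction} and deduce the following result, which
is \cite[Theorem~3.1]{KK24}. Theorem~\ref{athm:main} is the case
$\partial_1M=\partial_1N=\varnothing$.

\begin{theorem}\label{thm:triads}
If $M$ and $N$ are compact triads and $\dim(N)\le2$, then
\eqref{equ:triad-comparison} is a weak equivalence for every boundary condition.
\end{theorem}

\begin{proof}
If $M$ is empty, then Lemma~\ref{lem:discs} applies. If $M$ is nonempty and $m>n$,
then $E_M(U_1)$ is nonempty and $E_N(U_1)$ is empty, so both sides of
\eqref{equ:triad-comparison} are empty. We may thus assume $m\le n$.

Build $M$ from $\partial_0M\times[0,1]$ by attaching handles, with $h_q$ handles of
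index $q$. Keeping $N$ and the boundary condition fixed, we induct on $(h_2,h_1)$ in
the lexicographic order. The case $(0,0)$ is Lemma~\ref{lem:discs}. In any other
case, we attach the $0$-handles first, so that the last handle $D^q\times D^{m-q}$
has index $q>0$. Choose disjoint closed round discs $D_1,D_2,\ldots$ in
$\intr(D^q)$. Then the $H_i\coloneqq D_i\times D^{m-q}$ are disjoint handles of
index $q$ in $M$, and we have a commutative square
\[\begin{tikzcd}
\Emb_{\partial_0}(M,N)\rar\dar&
\displaystyle\holim_{S\in\mathcal{P}}\Emb_{\partial_0}(M_S,N)\dar\\
T_\infty\Emb_{\partial_0}(M,N)\rar&
\displaystyle\holim_{S\in\mathcal{P}}T_\infty\Emb_{\partial_0}(M_S,N).
\end{tikzcd}\]
The bottom map is a weak equivalence by Lemma~\ref{lem:descent}.

The target of the top map is the homotopy limit over $r$ of the tower of spaces
$\holim_{\varnothing\ne S\subset\ul{r}}\Emb_{\partial_0}(M_S,N)$. By
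Theorem~\ref{athm:disjunction}, the space $\Emb_{\partial_0}(M,N)$ maps by a weak
equivalence to each term with $r\ge3$. So the top map is a weak equivalence.

For $S\in\mathcal{P}$, the complement of the interiors of the $|S|$ discs $D_i$ in
$D^q$ is obtained from a collar on $\partial D^q$ by attaching $|S|-1$ handles of
index $q-1$. A handle decomposition of $M_S$ therefore arises from that of $M$ by
replacing the last handle with $|S|-1$ handles of index $q-1$. This lowers
$(h_2,h_1)$, so the right map is a weak equivalence by induction. Hence so is the
left map.
\end{proof}

\section{Multiple disjunction in low dimensions}
It remains to prove Theorem~\ref{athm:disjunction}. We begin with the case of arcs.

\subsection{Arcs in surfaces}
Let $\Sigma$ be a compact surface. An \emph{arc} in $\Sigma$ is an embedding of
$[0,1]$ that meets $\partial\Sigma$ exactly in its endpoints, and does so
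transversely. Fix two distinct points of $\partial\Sigma$, and let $A(\Sigma)$ be
the space of arcs from the first to the second.

\begin{theorem}\label{thm:classical}\
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{gramain} Each path component of $A(\Sigma)$ is weakly contractible
\textup{(Gramain \cite[Th\'eor\`eme~5]{Gra73})}.
\item\label{feustel} Arcs in $A(\Sigma)$ that are homotopic relative to their
endpoints lie in the same path component
\textup{(Feustel \cite{Feu66}; see also \cite[Theorem~3.1]{Eps66})}.
\item\label{disc} A null-homotopic simple closed curve in $\intr(\Sigma)$ bounds a
disc \textup{\cite[Theorem~1.7]{Eps66}}.
\end{enumerate}
\end{theorem}

Let $\beta_1,\ldots,\beta_k$ be disjoint arcs in $\Sigma$ that avoid the two fixed
points. For $T\subset\ul{k}$, let $A_T\subset A(\Sigma)$ be the subspace of arcs
disjoint from $\beta_T\coloneqq\bigcup_{i\in T}\beta_i$.

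\begin{lemma}\label{lem:arcs}
The path components of $A_T$ are weakly contractible, and the map
$\pi_0A_T\to\pi_0A(\Sigma)$ is injective. As subsets of $\pi_0A(\Sigma)$, we have
\[\pi_0A_T=\bigcap_{i\in T}\pi_0A_{\{i\}}.\]
\end{lemma}

\begin{proof}
Let $\Sigma_T$ be the compact surface obtained by removing a thin open tubular
neighbourhood of $\beta_T$. Then $A_T\simeq A(\Sigma_T)$, which has weakly
contractible components by Theorem~\ref{thm:classical}~\ref{gramain}. One recovers
$\Sigma$ from $\Sigma_T$ by attaching $1$-handles, so the inclusion is injective on
fundamental groups at every basepoint. Two arcs in $A(\Sigma_T)$ that are isotopic
in $\Sigma$ are thus homotopic in $\Sigma_T$ relative to their endpoints, and hence
isotopic in $\Sigma_T$ by Theorem~\ref{thm:classical}~\ref{feustel}. This proves the
injectivity.

In the displayed equation, the inclusion $\subset$ is clear. The other one follows
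by the usual removal of bigons (compare \cite[Section~1.2.4]{FM12}), which we spell
out. Given a class in the intersection, choose a representative $\alpha$ that is
transverse to $\beta_T$ and meets it in as few points as possible. Suppose that
$\alpha\cap\beta_T\neq\varnothing$.

Lift $\alpha$ to an arc $\tilde\alpha$ in the universal cover of its component of
$\Sigma$. The lifts of the $\beta_i$ with $i\in T$ are pairwise disjoint, and each
separates this simply connected surface into two sides. Since $\alpha$ is homotopic
relative to its endpoints to an arc missing $\beta_i$, it follows that
$\tilde\alpha$ crosses each lift of $\beta_i$ an even number of times. So there is a
shortest subarc $\tilde a\subset\tilde\alpha$ whose two endpoints lie on the same
lift $c$. By minimality, the interior of $\tilde a$ misses $c$. It also misses every
other lift $c'$: as $c$ lies on one side of $c'$, it would otherwise cross $c'$
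twice, again contradicting minimality.

Let $a\subset\alpha$ be the image of $\tilde a$, and let $b\subset\beta_T$ be the
image of the segment of $c$ between the endpoints of $\tilde a$. The interior of $a$
misses $\beta_T$, so $a\cup b$ is a simple closed curve in $\intr(\Sigma)$. It lifts
to a closed curve, so it bounds a disc $D\subset\intr(\Sigma)$ by
Theorem~\ref{thm:classical}~\ref{disc}. Each component of $\beta_T\setminus b$
misses $\partial D$ and contains a point of $\partial\Sigma$, so it misses $D$. Thus
$D\cap\beta_T=b$.

Now replace a slight enlargement of $b$ by a parallel copy of $a$ running just
outside $D$. This turns $\beta_T$ into a system of arcs $\beta'$ with
$\alpha\cap\beta'=(\alpha\cap\beta_T)\setminus b$, and an ambient isotopy supported
near $D$ carries $\beta'$ to $\beta_T$. The same isotopy carries $\alpha$ to an arc
that meets $\beta_T$ in fewer points, which is a contradiction. Hence
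$\alpha\in A_T$.
\end{proof}

\subsection{The proof of Theorem~\ref{athm:disjunction}}
We first pass to fibres, and then distinguish two cases.

\subsubsection*{Step (1): Reduction to embeddings of a single handle}
Put $k=r-1\ge2$ and $P=M_{\ul{r}}$, and fix
$e\in\Emb_{\partial_0}(M_{\{r\}},N)$. For $T\subset\ul{k}$, let $Y_T$ be the space
of embeddings $f\colon P\cup H_r\hookrightarrow N$ that extend $e|_P$ and satisfy
\[f(H_r)\cap e(H_i)=\varnothing\quad\text{for all }i\in T.\]
For $S=\ul{k}\setminus T$, this is the fibre over the restriction of $e$ of the map
\[\Emb_{\partial_0}(M_S,N)\lra\Emb_{\partial_0}(M_{S\cup\{r\}},N),\]
which is a fibration by Section~\ref{sec:embeddings}~\ref{extension}. In view of
\eqref{equ:fibres}, it suffices to prove for each $e$ that the $k$-cube of
inclusions $S\mapsto Y_{\ul{k}\setminus S}$ is homotopy cartesian.

All indices lie between $1$ and $n\le2$. So either some handle has index $n$, and we
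number the handles so that it is $H_r$, or else $n=2$ and all handles have index $1$.

\subsubsection*{Step (2): The handle $H_r$ has index $n$}
We show that $Y_T=Y_\varnothing$ for all $T$, so that the cube is constant and hence
homotopy cartesian. In this case $m=n$, and $H_r$ is an $n$-disc with
$H_r\cap P=\partial H_r$. For $f\in Y_\varnothing$, the set
\[V\coloneqq f(\intr(H_r))=f(H_r)\setminus e(P)\]
is open and closed in $N\setminus e(P)$. Let $i\le k$. The attaching region
$H_i\cap P$ is nonempty and disjoint from $H_r$, so its image under $e|_P=f|_P$ is
disjoint from $f(H_r)$. If the connected set $e(H_i\setminus P)$ met $V$, then it
would lie in $V$, and taking closures would give $e(H_i)\subset f(H_r)$,
contradicting the previous sentence. So $e(H_i)$ is disjoint from $f(H_r)$, as
claimed.

\subsubsection*{Step (3): All handles have index $1$ and $n=2$}
Let $\nu\subset N$ be $e(P)$ if $m=2$. If $m=1$, let it be the part over $P$ of a
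closed tubular neighbourhood of $e(M_{\{r\}})$. The closure $\Sigma$ of
$N\setminus\nu$ is a compact surface, after rounding corners. The images under $e$
of the cores of $H_1,\ldots,H_k$ are disjoint arcs $\beta_1,\ldots,\beta_k$ in
$\Sigma$. The images of the two ends of the core of $H_r$ are two further points of
$\partial\Sigma$, which we use to define $A(\Sigma)$ and $A_T$.

Using Section~\ref{sec:embeddings}~\ref{collars}, we compare $Y_T$ with $A_T$,
compatibly with the inclusions for varying $T$.
\begin{itemize}[leftmargin=*]
\item Let $m=1$. A compact family of arcs $f|_{H_r}$ with $f\in Y_T$ meets a
sufficiently thin $\nu$ only in the endpoints, and changing the width of $\nu$ is
an isotopy. So $Y_T$ is weakly equivalent to its subspace of those $f$ for which
$f|_{H_r}$ is an arc in $\Sigma$. This subspace is $A_T$ with the jets at the
endpoints prescribed, so it is weakly equivalent to $A_T$.
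\item Let $m=2$. The strips $e(H_i)$ are tubular neighbourhoods of the $\beta_i$, so
the arcs that avoid them for $i\in T$ form a weakly equivalent subspace of $A_T$.
The embedding $e|_P$ prescribes a normal direction at each end of such an arc. The
space of its thickenings to an element of $Y_T$ is weakly contractible if these two
directions point to the same side of the arc, and empty otherwise. This condition
depends only on the class of the arc in $\pi_0A(\Sigma)$, so it defines a subset
$C\subset\pi_0A(\Sigma)$ independent of $T$. Restriction to the core is thus a weak
equivalence from $Y_T$ to the union of the components of $A_T$ that map to $C$.
\end{itemize}
Put $C=\pi_0A(\Sigma)$ if $m=1$. In both cases, Lemma~\ref{lem:arcs} shows that
$Y_T\to\pi_0Y_T$ is a weak equivalence, and identifies our cube with the cube of
inclusions between the sets
\[\pi_0Y_T=C\cap\bigcap_{i\in T}\pi_0A_{\{i\}}.\]
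The homotopy limit of a diagram of sets is its limit. Here the limit over the proper
subsets $T\subsetneq\ul{k}$ is the intersection of the sets $\pi_0Y_T$ inside
$\pi_0Y_\varnothing=C$. Since $k\ge2$, every singleton is a proper subset, so this
intersection is $\pi_0Y_{\ul{k}}$. The cube is therefore homotopy cartesian, which
completes the proof of Theorem~\ref{athm:disjunction}.\qed

\end{document}
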